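\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={6.5in, 8.5in}, centering]{geometry}
\usepackage{hyperref}

\newcommand{\oh}{\mathcal{O}}
\newcommand{\gh}{\mathcal{G}}
\newcommand{\ph}{\mathcal{P}}
\newcommand{\eh}{\mathcal{E}}
\newcommand{\yh}{\mathcal{Y}}
\newcommand{\zh}{\mathcal{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\pot}[1]{[\![#1]\!]}
\newcommand{\rpot}[1]{(\!(#1)\!)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
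\numberwithin{equation}{section}
\begin{document}
\title{Global Bruhat--Tits theory for quasi-reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an excellent Dedekind scheme whose closed points have perfect residue fields, $K$ its function field and $G$ a quasi-reductive $K$-group. We extend J.~Lourenço's local theory of parahoric models of $G$ to $X$: every model of finite type is parahoric at almost all places, and parahoric models exist over the whole of $X$. This is a non-commutative form of Conjecture~I of S.~Bosch, W.~Lütkebohmert and M.~Raynaud. We deduce it from the fact that being parahoric is an open condition in families over an arbitrary noetherian ring. We then prove that the Beilinson--Drinfeld Grassmannians of a smooth affine group over a curve are ind-projective exactly when its neutral component is parahoric everywhere. Together these results settle a conjecture of T.~Richarz.
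\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The group schemes of F.~Bruhat and J.~Tits \cite{BT72}, \cite{BT84} are local objects, but many of their uses are global. For a reductive group this causes no trouble, because every model is reductive away from finitely many places. The local theory now extends to quasi-reductive groups. M.~Solleveld \cite{Sol18} constructed their buildings over local fields. J.~Lourenço \cite{Lou22} obtained valuations, buildings and parahoric models over excellent henselian discrete valuation rings with perfect residue field, and characterised the parahoric models by their affine Grassmannians. Our purpose is to carry the schematic and geometric parts of that theory over to global bases.

The difficulty is that quasi-reductive groups have no evident notion of good reduction. For commutative groups the problem is Conjecture~I of S.~Bosch, W.~Lütkebohmert and M.~Raynaud on global Néron models \cite[10.3]{BLR90}. It was proved for perfect residue fields by O.~Overkamp and T.~Suzuki \cite{OS23}, by means of a duality for commutative unipotent groups. On the geometric side, T.~Richarz \cite{Ri16} proved ind-properness of the Beilinson--Drinfeld Grassmannian for parahoric groups with reductive generic fibre. In \cite{Ri19} he showed that generic ind-projectivity forces quasi-reductivity, and conjectured the converse. Lourenço confirmed this for pseudo-reductive groups through their classification \cite[Cor.~5.3]{Lou22}, and pointed out the link with Conjecture~I. Related extension theorems for torsors under quasi-reductive groups defined over the ground field are due to A.~Bouthier, K.~Česnavičius and F.~Scavia \cite{BCS25}.

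Let us introduce the objects. A smooth connected affine group over a field is \emph{quasi-reductive} if its only split unipotent normal subgroup is the trivial one. Examples are the pseudo-reductive groups and the wound unipotent groups, which need not be commutative. Over a complete discrete valuation ring with perfect residue field, we call a group scheme \emph{parahoric} if its generic fibre is quasi-reductive and it is the connected model attached in \cite{Lou22} to a facet of the building. A group scheme over a Dedekind scheme $X$ is \emph{parahoric at} a closed point $x$ if its base change to $\widehat\oh_x$ is parahoric. It is \emph{parahoric} if it is smooth, affine and parahoric at every closed point.

\begin{thm}\label{thm:global}
Let $X$ be an excellent Dedekind scheme whose closed points have perfect residue fields, $K$ its function field and $G$ a smooth connected affine $K$-group. Then $G$ has a parahoric model over $X$ if and only if it is quasi-reductive. In that case:
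\begin{enumerate}
\item Every affine model $\gh$ of finite type of $G$ over a dense open subset of $X$ is parahoric at almost all closed points. For almost all $x$, the corresponding facet over $\breve K_x$ is a special vertex.
\item Completion is a bijection from the parahoric models of $G$ over $X$ to the families $(\ph_x)_x$ of parahoric $\widehat\oh_x$-models with $\ph_x=\gh\otimes\widehat\oh_x$ for almost all $x$.
\end{enumerate}
\end{thm}

Corollary~\ref{cor:nonaffine} is a version of (1) for groups which need not be affine. Its commutative case gives a new proof of the theorem of Overkamp and Suzuki on Conjecture~I. We use no duality, and the classification of pseudo-reductive groups enters only through the local results of \cite{Lou22}. The hypothesis on residue fields cannot be dropped, since Conjecture~I fails without it \cite{OS23}, \cite{Ove24}.

In characteristic $p$, Taylor expansion turns the completions of $\gh$ at almost all places into the fibres of a single group over a ring $R\pot t$. Theorem~\ref{thm:global} then follows from a general statement about such families. It assumes nothing about the structure of the group over $R\rpot t$, or about the characteristic of $R$.

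\begin{thm}\label{thm:open}
Let $R$ be a noetherian ring and $\gh$ a smooth affine $R\pot t$-group with connected fibres. The set of $s\in\spec R$ such that $\gh\otimes\overline{\kappa(s)}\pot t$ is parahoric is open.
\end{thm}

By the local theory, this set is the locus where the fibres of the affine Grassmannian $\Gr_\gh$ are ind-proper. A priori that locus is only a countable intersection of constructible sets. The main step is a bound, uniform in $s$, on the bounded subgroups containing the integral points. It allows us to test ind-properness on a single subscheme of finite type.

One would like to add that $\Gr_\gh$ is ind-projective over $R$ whenever all fibres of $\gh$ are parahoric. This is false (Proposition~\ref{prop:example}): connected components of the generic fibre can escape to infinity. For the Grassmannians $\Gr_{\gh,X^n}$ of A.~Beilinson and V.~G.~Drinfeld \cite{BD96}, an argument with two colliding points shows that this never happens. We obtain the global form of \cite[Th.~1.3]{Lou22}.

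\begin{thm}\label{thm:BD}
Let $X$ be a smooth connected curve over a perfect field $k$, $\gh$ a smooth affine $X$-group and $n\geq1$. Then $\Gr_{\gh,X^n}\to X^n$ is ind-projective if and only if $\gh^0$ is parahoric at every closed point of $X$.
\end{thm}

Combined with Theorem~\ref{thm:global}, this proves Richarz's conjecture, in a form which holds over an open subset.

\begin{cor}\label{cor:Richarz}
In the setting of Theorem~\ref{thm:BD}, the following are equivalent:
\begin{enumerate}
\item the generic fibre of $\gh^0$ is quasi-reductive;
\item there is a dense open $U\subseteq X$ such that $\Gr_{\gh,U^n}\to U^n$ is ind-projective for all $n$;
\item the generic fibre of $\Gr_{\gh,X}\to X$ is ind-projective.
\end{enumerate}
\end{cor}

\subsection*{Leitfaden}
Section~\ref{sec:recall} collects what we use about groups, Grassmannians and the local theory. Section~\ref{sec:heights} proves the uniform bound. Section~\ref{sec:models} deduces Theorems~\ref{thm:open} and~\ref{thm:global}. Section~\ref{sec:grass} contains the counterexample and the results over curves.

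\subsection*{Acknowledgements}
Several ideas in Section~\ref{sec:heights} are borrowed. Principal parts of $p$-polynomials are due to Tits, and serve to bound wound groups in \cite{Oes84} and \cite[10.2]{BLR90}. Weil restriction along Frobenius comes from K.~Kato's relative perfection \cite{Kat86}, which is also the setting of \cite{OS23}. The trace argument in Proposition~\ref{prop:bound} is modelled on G.~Prasad's in \cite{Pra82}.

\subsection*{Notation}
Dedekind schemes are connected and of dimension one, and ``almost all'' means all but finitely many. We write $\widehat\oh_x$ for the completed local ring at a closed point $x$, $\breve\oh_x$ for its completed strict henselisation, and $\widehat K_x$, $\breve K_x$ for their fraction fields. A model is a flat group scheme with a given identification of its generic fibre, and $\gh^0$ is the neutral component of $\gh$. Projectivity is meant locally on the base. The $t$-adic valuation is denoted by $v$.

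\section{Recollections on groups and on the local theory}\label{sec:recall}

We state here the results to be used later, and prove one lemma on Weil restrictions.

\subsection{}\label{ss:groups}
Let $G$ be a smooth connected affine group over an infinite field $E$. The unipotent radical $R_uG$ and the split unipotent radical $R_{us}G$, taken over $E$, commute with separable extensions \cite[1.1.9, B.3.5]{CGP15}. If $G$ is quasi-reductive over some extension of $E$, it is clearly so over $E$.

Suppose that $G$ is quasi-reductive. In characteristic $0$ it is reductive. In characteristic $p$, the quotient $G/R_uG$ is pseudo-reductive, and we have the following results of Tits.
\begin{itemize}
\item $R_uG$ has a finite filtration by smooth connected subgroups, normal in $G$, whose successive quotients are wound, commutative and killed by $p$ \cite[B.3.3--B.3.5]{CGP15}.
\item Each such quotient is the kernel of an additive polynomial $F=\sum_iF_i(x_i)\colon\GG_a^m\to\GG_a$ whose principal part has no nontrivial zero in $E^m$ \cite[B.1.7, B.1.13]{CGP15}. The principal part is the sum $\sum_ic_ix_i^{q_i}$ of the leading terms of the $F_i$.
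\end{itemize}

\subsection{}\label{ss:frob}
Let $A$ be a ring of characteristic $p$. We call $u\in A$ a \emph{$p$-basis} if every element is uniquely of the form $\sum_{0\le j<p}u^ja_j^p$. The same then holds with any power $q$ of $p$ in place of $p$. For a quasi-projective $A$-scheme $Y$, let $Y_q$ be its Weil restriction along the $q$-th power map of $A$ \cite[7.6]{BLR90}. The relative Frobenius gives a natural morphism $\pi_q\colon Y_q\to Y$. The functor $Y\mapsto Y_q$ preserves fibre products, and $(Y_q)_{q'}=Y_{qq'}$. The map $\pi_q$ is bijective on $B$-points for every $A$-algebra $B$ of which $u$ is a $p$-basis.

If $Y$ is closed in $\AAA^m$, then $Y_q$ is closed in $\AAA^{mq}$ and $\pi_q$ is given by $y_i=\sum_{j<q}u^jy_{ij}^q$. Its equations are obtained as follows: for each $f$ in the ideal of $Y$, write $f\circ\pi_q$ uniquely as $\sum_{j<q}u^jf_j^q$ with polynomials $f_j$, and impose $f_j=0$.

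\begin{lem}\label{lem:frob}
If $A=E$ is a field and $Y$ is affine of finite type, the schematic image of $\pi_q$ is geometrically reduced for large $q$.
\end{lem}

\begin{proof}
The ideals $\ker\pi_q^*\subseteq E[Y]$ increase with $q$, so they equal one ideal $I$ for large $q$. By the description above, if a function $\sum_{j<p}u^jg_j^p$ vanishes on an affine scheme $Z$, then every $g_j\circ\pi_p$ vanishes on $Z_p$. Taking $Z=Y_q$, we see that $\sum_{j<p}u^jg_j^p\in I$ implies $g_j\in I$ for all $j$. This says that $(E[Y]/I)\otimes_EE(u^{1/p})$ is reduced. Since $E(u^{1/p})=E^{1/p}$, the lemma follows.
\end{proof}

\subsection{}\label{ss:gr}
Let $R$ be a ring and $\gh$ a smooth affine $R\pot t$-group. The affine Grassmannian $\Gr_\gh$ sends an $R$-algebra $B$ to the set of isomorphism classes of $\gh$-torsors over $B\pot t$ trivialised over $B\rpot t$. It commutes with base change in $R$ and has a unit section $e$. The group $\gh(B\rpot t)$ acts on $\Gr_\gh\otimes B$. If $B$ is a complete local ring with algebraically closed residue field, then $\Gr_\gh(B)=\gh(B\rpot t)/\gh(B\pot t)$.

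Call a closed embedding of a group scheme into $\GL_n$ \emph{good} if the quotient is a quasi-affine scheme. Smooth affine groups have good embeddings over any discrete valuation ring, by the proof of \cite[Prop.~1.3]{PR08}. If their fibres are connected, they have good embeddings over any excellent regular ring of dimension two \cite[Cor.~11.7]{PZ13}.

A good embedding of $\gh$ induces an immersion $\Gr_\gh\to\Gr_{\GL_n}$ \cite[Prop.~1.2.6]{Zhu16}. It is of finite presentation, being defined locally by the vanishing of finitely many polar coefficients and by a quasi-compact open condition. Let $\Gr_\gh^{\le N}$ be the preimage of the scheme of lattices lying between $t^N$ and $t^{-N}$ times the standard one. These are quasi-projective $R$-schemes of finite presentation, and they are closed in $\Gr_\gh$ and exhaust it. In particular, ind-proper and ind-projective mean the same here.

For a separated morphism between schemes of finite type over an algebraically closed field $k$, it suffices to test the valuative criterion of properness on $k\pot z$. To see this, compactify and pass a curve through a closed point of the boundary.

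\subsection{}\label{ss:local}
Let $O$ be a complete discrete valuation ring with perfect residue field, and $L$ its fraction field. For a quasi-reductive $L$-group $G$, we write $\gh_\ff$ for the parahoric model attached to a facet $\ff$ of the reduced building \cite[Th.~1.2]{Lou22}. It is smooth and affine with connected fibres.

\begin{thm}[J.~Lourenço; T.~Richarz in the reductive case]\label{thm:local}
Let $\gh$ be a smooth affine $O$-group.
\begin{enumerate}
\item $\Gr_\gh$ is ind-projective if and only if $\gh^0$ is parahoric.
\item If the residue field is algebraically closed, the fibres of $\gh$ are connected and $\gh_L$ is quasi-reductive, then there is a morphism of models from $\gh$ to a parahoric model.
\end{enumerate}
\end{thm}

This is \cite[Th.~5.2]{Lou22} and the last step of its proof. That paper works with perfections, which does not affect properness, and with Witt vectors in mixed characteristic. By (1), being parahoric is insensitive to extension of the perfect residue field.

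When the residue field is algebraically closed, we also use the following facts from \cite[\S\S3.2, 4.1--4.3]{Lou22}. The fixed point set of $\gh_\ff(O)$ is the closure of $\ff$. If $\ff$ lies in the apartment of a maximal split torus $S$, then $S$ extends to a closed split subtorus of $\gh_\ff$. Finally, if $\ff$ is a vertex, then $\gh_\ff(O)$ has finite index in every bounded subgroup containing it. Indeed, such a subgroup fixes a point, which can only be $\ff$, so it lies in the bounded stabiliser $P_\ff^\dagger$.

\section{Heights and bounded subgroups}\label{sec:heights}

In this section $R$ is an integrally closed domain whose fraction field $\kappa$ is algebraically closed. We bound the poles of points of a quasi-reductive group uniformly over a dense open subset of $\spec R$.

\subsection{}\label{ss:setup}
Put
\[
\oh=\bigcup_{r\neq0}R[1/r]\pot t,\qquad E=\oh[1/t]=\bigcup_{r\neq0}R[1/r]\rpot t\subseteq\kappa\rpot t.
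\]
A nonzero series becomes a power of $t$ times a unit once its first nonzero coefficient is inverted. So $\oh$ is a discrete valuation ring with fraction field $E$ and residue field $\kappa$. For $s\in\spec R$ the residue field $k_s$ is algebraically closed, and we put $O_s=k_s\pot t$ and $K_s=k_s\rpot t$. If $\kappa$ has characteristic $p$, then $R$ is perfect, $t$ is a $p$-basis of $R[1/r]\rpot t$, of $E$ and of $K_s$, and
\begin{equation}\label{eq:val}
v\Big(\sum_{0\le j<q}t^jy_j^q\Big)=\min_j\big(j+q\,v(y_j)\big).
\end{equation}

We say that a statement holds \emph{for general $s$} if it holds on a nonempty open subset of $\spec R$. Any finite collection of finitely presented schemes, morphisms and identities over $E$ descends to some $R[1/r]\rpot t$. It can therefore be specialised to $K_s$ for general $s$, and two descents agree for general $s$. The same applies to $\oh$ and $O_s$. This gives a meaning to $Y(K_s)$ for an affine $E$-scheme $Y$ of finite type. Choosing a closed embedding of $Y$ in an affine space, we define the \emph{height} of $y\in Y(K_s)$ by
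\[
h(y)=\max\big(0,-v(y_1),\dots,-v(y_m)\big).
\]
Specialisation does not decrease valuations. Hence for every morphism $f\colon Y\to Y'$ of such schemes there is a constant $c$ with $h(f(y))\le c(1+h(y))$ for general $s$ and all $y\in Y(K_s)$.

\begin{defn}
The morphism $f$ is \emph{coercive} if there is a constant $c$ such that, for general $s$, we have $h(y)\le c(1+h(f(y)))$ for all $y\in Y(K_s)$.
\end{defn}

By the preceding remark, this does not depend on the embeddings. Coercive morphisms are stable under composition and base change. Finite morphisms are coercive, because each coordinate on $Y$ then satisfies a monic equation over $E[Y']$.

\subsection{}
In the next two lemmas, $\kappa$ has characteristic $p$.

\begin{lem}\label{lem:wound}
Let $W$ be a smooth connected wound commutative $E$-group killed by $p$. Every $W$-torsor $Y\to Y'$, with $Y'$ affine of finite type, is coercive.
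\end{lem}

\begin{proof}
Write $W=\ker F$ as in \ref{ss:groups}, with principal part $P=\sum_ic_ix_i^{q_i}$. Since $H^1(Y',\GG_a^m)=0$, the torsor is a base change of $F\colon\GG_a^m\to\GG_a$. So it suffices to treat $F$.

Let $q=\max_iq_i$. Substitute $x_i=\sum_{j<q/q_i}t^jy_{ij}^{q/q_i}$, which is a bijection on points over $E$ and over $K_s$. Expanding the coefficients in the $p$-basis gives
\[
P(x)=\sum_{i,j}c_it^{jq_i}y_{ij}^q=\sum_{l<q}t^l\lambda_l(y)^q,
\]
where the $\lambda_l$ are linear forms over $E$. They have no common nontrivial zero over $E$, so each $y_{ij}$ is an $E$-linear combination of them. These identities specialise to $K_s$ for general $s$.

Let $x\in K_s^m$ and $\mu=\min_iq_iv(x_i)$. We may assume $\mu<0$, and then $h(x)\le-\mu$. Applying \eqref{eq:val} twice, we get
\[
v(P(x))\le q\min_{i,j}v(y_{ij})+c\le\mu+c,
\]
with $c\geq0$ independent of $s$ and $x$. The monomials of $F-P$ in $x_i$ have degree at most $q_i/p$. After increasing $c$, we therefore have $v(F(x)-P(x))\ge\mu/p-c$. If $\mu+c\ge\mu/p-c$, then $-\mu\le4c$. Otherwise $v(F(x))=v(P(x))\le\mu+c$, so that $-\mu\le c+h(F(x))$.
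\end{proof}

\begin{lem}\label{lem:pseudofinite}
Let $f\colon G\to H$ be a homomorphism of affine $E$-groups of finite type with kernel $N$. If $N(E^{\mathrm{sep}})$ is finite, then $f$ is coercive.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:frob}, we can choose $q$ such that the image $M$ of the homomorphism $N_q\to N$ is smooth. As $M(E^{\mathrm{sep}})$ is finite, $M$ is finite. Hence $G/M$ is affine and $G\to G/M$ is finite. The quotient $I=G_q/N_q$ is a closed subgroup of $H_q$, and $G_q\to G\to G/M$ factors through $I$.

For general $s$, every $g\in G(K_s)$ lifts to some $\tilde g\in G_q(K_s)$. The image of $\tilde g$ in $I\subseteq H_q$ lies over $f(g)$, and $\pi_q\colon H_q\to H$ is coercive by \eqref{eq:val}. So the height of this image is at most a constant times $1+h(f(g))$. The same then holds for the image of $g$ in $G/M$, and hence for $g$.
\end{proof}

\begin{propn}\label{prop:reductive}
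Every quasi-reductive $E$-group $G$ admits a coercive surjective homomorphism onto a reductive $E$-group.
\end{propn}

\begin{proof}
In characteristic $0$ take the identity. In characteristic $p$, the map $G\to G'=G/R_uG$ is a composite of torsors as in Lemma~\ref{lem:wound}, so it is coercive.

The geometric unipotent radical of $G'$ is defined over $E^{1/q}$ for some $q$. Hence that of the Frobenius twist $G'^{(q)}$ is defined over $E$. Let $H$ be the reductive quotient of $G'^{(q)}$, and $N$ the kernel of the surjection $G'\to G'^{(q)}\to H$. All geometric points of $N$ are unipotent. The Zariski closure of $N(E^{\mathrm{sep}})$ is thus a smooth unipotent subgroup of $G'_{E^{\mathrm{sep}}}$. It is normal because $G'(E^{\mathrm{sep}})$ is dense, so it is finite because $G'_{E^{\mathrm{sep}}}$ is pseudo-reductive. Lemma~\ref{lem:pseudofinite} now applies to $G'\to H$.
\end{proof}

\subsection{}
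We can now prove the uniform bound.

\begin{propn}\label{prop:bound}
Let $\gh$ be a smooth affine $\oh$-group with quasi-reductive generic fibre $G$. There is an integer $N$ such that, for general $s$:
\begin{enumerate}
\item every bounded subgroup of $G(K_s)$ containing $\gh(O_s)$ consists of elements of height at most $N$;
\item the specialisation $G_s$ of $G$ to $K_s$ is quasi-reductive.
\end{enumerate}
\end{propn}

\begin{proof}
First, $\gh(\oh)$ is Zariski dense in $G$. Indeed, a nonzero function on $\gh$, divided by a suitable power of $t$, is nonzero at some $\kappa$-point. That point is defined over some $R[1/r]$ and lifts to $R[1/r]\pot t$ by smoothness.

Let $f\colon G\to H$ be as in Proposition~\ref{prop:reductive}, and embed $H$ in $\SL_d$. Let $(\rho_j,V_j)$ be the Jordan--Hölder factors of this representation over $\overline E$. The homomorphism $\bigoplus_j\rho_j$ has values in $\SL_d$. Its kernel is unipotent, hence finite as $H$ is reductive. So the morphism $H_{\overline E}\to\prod_j\mathrm{End}(V_j)$ is finite. By density and Burnside's theorem, there are $g_1,\dots,g_m\in\gh(\oh)$ such that the $\rho_j(f(g_i))$ span $\mathrm{End}(V_j)$ for every $j$.

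Let $\theta\colon H\to\AAA^{dm}$ send $b$ to the coefficients of the characteristic polynomials of the matrices $bf(g_i)$. The characteristic polynomial of $\rho_j(bf(g_i))$ is a monic factor of that of $bf(g_i)$. Hence the function $b\mapsto\operatorname{tr}\rho_j(bf(g_i))$ is integral over the algebra generated by the components of $\theta$. The matrix entries of the $\rho_j$ are linear combinations of these traces. It follows that $\theta$ is finite, so $\theta\circ f$ is coercive.

If $g$ lies in a bounded subgroup containing $\gh(O_s)$, then each $f(gg_i)$ generates a bounded group, and so has integral eigenvalues. Thus $\theta(f(g))$ has height $0$. This proves (1).

For general $s$ the group $G_s$ is smooth and connected. Let $U=R_{us}G_s$ and $u\in U(K_s)$. The set $\Sigma$ of $\gh(O_s)$-conjugates of $u^{\pm1}$ is bounded in $U(K_s)$. Represent $U$ faithfully by upper unitriangular matrices. After conjugation by a diagonal matrix, $\Sigma$ consists of integral matrices, so the group $\Gamma$ it generates is bounded. Since $\gh(O_s)$ normalises $\Gamma$, the product $\Gamma\gh(O_s)$ is a bounded subgroup. By (1) we get $h(u)\le N$. So $U(K_s)$ is bounded. As $U$ is isomorphic to an affine space, it is trivial.
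\end{proof}

\section{Parahoric group models}\label{sec:models}

We first prove Theorem~\ref{thm:open}. We then construct the global models, and finish with groups which need not be affine.

\subsection{}
Stability under generisation rests on a form of Zariski's connectedness theorem.

\begin{lem}\label{lem:split}
Let $\Lambda$ be a complete noetherian local ring. Let $\yh$ be an increasing union of closed subschemes which are separated and of finite type over $\Lambda$, and assume that its closed fibre is ind-proper. Then the set $\yh^{\mathrm{pr}}$ of points which specialise into the closed fibre is open and closed in $\yh$, and ind-proper over $\Lambda$.
\end{lem}

\begin{proof}
By \cite[III, 5.5.1, 5.5.2]{EGA}, each of the closed subschemes is the disjoint union of a proper $\Lambda$-scheme and a scheme with empty closed fibre. The first part is its intersection with $\yh^{\mathrm{pr}}$.
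\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $\Pi\subseteq\spec R$ be the set in question. By Theorem~\ref{thm:local}(1), it commutes with base change in $R$. By the topological Nagata criterion \cite[Th.~24.2]{Mat86}, it suffices to prove two assertions.

\emph{The set $\Pi$ is stable under generisation.} We may assume that $R$ is a complete discrete valuation ring whose closed point lies in $\Pi$ \cite[II, 7.1.7]{EGA}. Then $\gh$ has a good embedding, and Lemma~\ref{lem:split} applies to $\Gr_\gh$. The unit section lies in $\Gr_\gh^{\mathrm{pr}}$. Let $F$ be an algebraic closure of the fraction field of $R$, and $Y$ an irreducible component of some $\Gr_\gh^{\le N}\otimes F$. A translate of $Y$ by an element of $\gh(F\rpot t)$ contains $e$. Being connected, this translate is a closed subscheme of $\Gr_\gh^{\mathrm{pr}}\otimes F$, so $Y$ is proper. By Theorem~\ref{thm:local}(1), the generic point lies in $\Pi$.

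\emph{If $\pf\in\Pi$, then $\Pi$ contains a nonempty open subset of $V(\pf)$.} Replace $R$ by the integral closure of $R/\pf$ in an algebraic closure $\kappa$ of its fraction field. This is harmless: the map on spectra is onto $V(\pf)$, and every nonzero element of the new ring divides a nonzero element of $R/\pf$. We are now in the setting of Section~\ref{sec:heights}, and must show that $\gh_s=\gh\otimes O_s$ is parahoric for general $s$.

The group $G=\gh_E$ is quasi-reductive, since it is so over $\kappa\rpot t$. Choose a good embedding of $\gh_\oh$. After inverting an element of $R$, it comes from a good embedding over $R\pot t$. Measure the height of $g$ by the matrix entries of $g$ and $g^{-1}$. Let $N$ be given by Proposition~\ref{prop:bound}, and put $Y=\Gr_\gh^{\le N}$. This scheme is of finite presentation and its generic fibre is proper. So $Y_s$ is proper for general $s$ \cite[IV, 8.10.5]{EGA}.

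Fix such an $s$ for which Proposition~\ref{prop:bound} also holds. As $G_s$ is quasi-reductive, Theorem~\ref{thm:local}(2) gives a morphism $\gh_s\to\ph$ to a parahoric model. Let $\Phi$ be the fibre over $e$ of $\Gr_{\gh_s}\to\Gr_\ph$. The group $\ph(O_s)$ is bounded and contains $\gh(O_s)$, so
\[
\Phi(k_s)=\ph(O_s)/\gh(O_s)\subseteq Y_s(k_s).
\]
Hence every field-valued point of $\Phi$ lies in $Y_s$.

Put $V=k_s\pot z$ and $F=k_s\rpot z$, and let $c\in\Gr_{\gh_s}(F)$. The image of $c$ in the ind-projective $\Gr_\ph$ extends to a $V$-point, represented by some $g\in G_s(V\rpot t)$. Then $g^{-1}c\in\Phi(F)\subseteq Y_s(F)=Y_s(V)$, so $c$ extends to $V$. Thus $\Gr_{\gh_s}$ is ind-proper, and $\gh_s$ is parahoric.
\end{proof}

\subsection{}
Let $X$ and $K$ be as in Theorem~\ref{thm:global}.

\begin{lem}\label{lem:taylor}
Suppose that $K$ has characteristic $p$. There are a dense open subset $\spec R\subseteq X$, a $p$-basis $u$ of $R$ and a ring homomorphism $\tau\colon R\to R\pot t$ with the following property. For every closed point $x$ of $X$ in $\spec R$, the induced map $\tau_x\colon R\to\overline{\kappa(x)}\pot t$ identifies its target with $\breve\oh_x$, and $u$ is a $p$-basis of $\breve\oh_x$ and of $\breve K_x$.
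\end{lem}

\begin{proof}
By excellence, $\widehat K_x\cong\kappa(x)\rpot\varpi$ is separable over $K$. As $\kappa(x)$ is perfect, it follows that $[K:K^p]=p$. Let $\spec R$ be a dense affine open subset and $u\in R\setminus K^p$. Again by excellence, $R$ is finite over $R^p$. So $R/R^p[u]$ is a finite torsion $R^p$-module, and $u$ becomes a $p$-basis after shrinking.

For each power $q$ of $p$ we have $R=R^q[T]/(T^q-u^q)$. Hence $u\mapsto u+t$ defines an $R^q$-algebra map $R\to R[t]/(t^q)$. These maps are compatible, and we let $\tau$ be their limit. Modulo $t^2$ we have $\tau(a)=a+tD(a)$, where $D$ is a derivation with $D(u)=1$.

If $\tau_x(\mf_x)\subseteq(t^2)$, then $D$ preserves $\mf_x$ and induces a nonzero derivation of the perfect field $\kappa(x)$, which is impossible. So $\tau_x$ sends a uniformiser to a uniformiser. It induces the inclusion $\kappa(x)\subseteq\overline{\kappa(x)}$ on residue fields, whence the identification. The last assertion follows from $\tau_x(u)=u(x)+t$.
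\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
If $G$ has a parahoric model, it is quasi-reductive over some $\widehat K_x$, hence over $K$. Conversely, let $G$ be quasi-reductive. It remains so over the separable extensions $\widehat K_x$, so it has parahoric models over every $\widehat\oh_x$.

We use formal gluing \cite[6.2, Prop.~D.4]{BLR90}. A smooth affine model over a dense open subset, together with smooth affine models over $\widehat\oh_x$ at the finitely many remaining points, determines a unique smooth affine model over $X$. Any two affine models of finite type agree over a dense open subset. So the existence of a parahoric model and assertion (2) follow from (1), and it suffices to prove (1) for one model. We may assume that $X$ is infinite.

In characteristic $0$, the group $G$ is reductive, and $\gh$ is reductive, hence parahoric, at almost all points. In characteristic $p$, take $R$ and $\tau$ as in Lemma~\ref{lem:taylor}. Shrink $\spec R$ so that $G$ has a smooth affine model $\gh$ over it with connected fibres. Choose a closed point $x_0$ and modify $\gh$ by gluing so that it is parahoric at $x_0$. The group $\tau^*\gh$ over $R\pot t$ has geometric fibre $\gh\otimes\breve\oh_x$ at each closed point $x$. By Theorem~\ref{thm:open}, its parahoric locus is open. It contains $x_0$, so it contains almost all closed points.

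It remains to identify the facet. Let $T$ be a maximal $K$-torus of $G$. Choose a finite separable extension $K'/K$ which splits $T$ and over which every element of the Weyl group has a representative in $N_G(T)(K')$. For almost all $x$, the field $K'$ embeds in $\breve K_x$, the torus $T$ extends to a closed split subtorus of $\gh\otimes\breve\oh_x=\gh_\ff$, and the representatives lie in $\gh(\breve\oh_x)$.

Let $S$ be a maximal split torus whose apartment contains $\ff$. The extensions of $S$ and $T$ are maximal tori in the special fibre, because tori lift. They are therefore conjugate under $\gh(\breve\oh_x)$ \cite[XI, 4.2, 5.2]{SGA3}, and $\ff$ lies in the apartment of $T$. There it is fixed pointwise by elements of its parahoric subgroup whose linear parts exhaust the Weyl group. So $\ff$ is a special vertex.
\end{proof}

\subsection{}
For groups which are not affine, boundedness is meant as in \cite[1.1]{BLR90}.

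\begin{cor}\label{cor:nonaffine}
Let $G$ be a smooth connected $K$-group, not necessarily affine, with no nontrivial split unipotent normal subgroup. Let $\gh$ be a smooth separated model of finite type over a dense open subset of $X$. For almost all $x$, the group $\gh(\breve\oh_x)$ has finite index in every bounded subgroup of $G(\breve K_x)$ containing it.
\end{cor}

\begin{proof}
There is an affine normal subgroup scheme $N$ such that $A=G/N$ is an abelian variety \cite[9.2, Th.~1]{BLR90}. Let $M$ be the largest smooth closed subgroup of $N$ \cite[C.4.1]{CGP15}. The groups $M$ and $R_{us}M^0$ commute with separable extensions, so they are normal in $G$. In particular $M^0$ is quasi-reductive. Shrinking $X$, we spread out $A$ to an abelian scheme $\mathcal A$, and $G\to G/M$ to a smooth surjection $\gh\to\mathcal Q$ with affine kernel $\mathcal M$.

We claim that $G(\breve K_x)$ maps into $\mathcal Q(\breve\oh_x)$ for almost all $x$. In characteristic $0$ this is clear, as $M=N$. In characteristic $p$, take $R$ and $u$ as in Lemma~\ref{lem:taylor}. By Lemma~\ref{lem:frob}, the map $N_q\to N$ factors through $M$ for some $q$. So $G_q\to G/M$ factors through the closed subgroup $I=G_q/N_q$ of $A_q$. After shrinking, this extends to a closed subscheme $\mathcal I\subseteq\mathcal A_q$ with a morphism $\mathcal I\to\mathcal Q$. Every $g\in G(\breve K_x)$ lifts to $G_q(\breve K_x)$, and
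\[
A_q(\breve K_x)=A(\breve K_x)=\mathcal A(\breve\oh_x)=\mathcal A_q(\breve\oh_x).
\]
So the lift maps into $\mathcal I(\breve\oh_x)$, which proves the claim.

Since $\gh(\breve\oh_x)$ surjects onto $\mathcal Q(\breve\oh_x)$, a bounded subgroup $B\supseteq\gh(\breve\oh_x)$ equals $\gh(\breve\oh_x)\cdot(B\cap M(\breve K_x))$. By Theorem~\ref{thm:global}, for almost all $x$ the group $\mathcal M^0(\breve\oh_x)$ is the parahoric subgroup of a vertex. By \ref{ss:local} it has finite index in $B\cap M^0(\breve K_x)$, and hence in $B\cap M(\breve K_x)$.
\end{proof}

Suppose that $G$ is commutative, and let $\mathcal N_x$ be its Néron model at $x$, locally of finite type \cite[10.2, Th.~2]{BLR90}. By the corollary, $\gh\to\mathcal N_x^0$ is surjective on special fibres for almost all $x$, hence an isomorphism by Zariski's main theorem. So $G$ has a Néron model over $X$ \cite[10.1, Prop.~9]{BLR90}. This recovers Conjecture~I for perfect residue fields, first proved in \cite{OS23}.

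\section{Applications to affine Grassmannians}\label{sec:grass}

We now ask when ind-projectivity of the fibres implies ind-projectivity of the family.

\subsection{}
Over a complete local base, Lemma~\ref{lem:split} shows that the only obstruction comes from connected components which miss the closed fibre. Such components do occur.

\begin{propn}\label{prop:example}
Let $k$ be algebraically closed of characteristic $p$ and $R=k\pot z$. There is a smooth affine $R\pot t$-group $\gh$ with connected fibres, parahoric over both geometric points of $\spec R$, such that $\Gr_\gh$ is not ind-proper over $R$.
\end{propn}

\begin{proof}
Let $q=p^2$ and $a=(zt)^{q^2-1}+t(zt)^{q^2-q}$. Define $\gh\subseteq\GG_a^2$ by
\[
x+tx^q+t^2y^q=ax^{q^2}.
\]
It is smooth, by the derivative in $x$. Its fibres are $\GG_a$ where $t=0$, and purely inseparable covers of the $x$-line elsewhere, so they are connected.

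At $z=0$ we have $a=0$. If $(x,y)\in k\rpot t^2$ has a pole of order $m\geq1$, then
\[
v(tx^q+t^2y^q)\le2-qm<-m\le v(x).
\]
So all solutions are integral, and the closed fibre of $\Gr_\gh$ has a single point. Hence $\gh$ is parahoric over the closed point by Theorem~\ref{thm:local}, and over the generic point by Theorem~\ref{thm:open}.

The solution $((zt)^{-1},0)$ defines a point of $\Gr_\gh(k\rpot z)$. The first projection sends it to the class of $z^{-1}t^{-1}$ in $\Gr_{\GG_a}$. This class does not come from $\Gr_{\GG_a}(R)=R\rpot t/R\pot t$, so the point does not extend to $R$.
\end{proof}

\subsection{}
Let $X$ and $\gh$ be as in Theorem~\ref{thm:BD}. A $B$-point of $\Gr_{\gh,X^n}$ consists of points $y_1,\dots,y_n\in X(B)$, a $\gh$-torsor on $X_B$, and a trivialisation away from the graphs $\Gamma_{y_i}$. This functor is ind-quasi-projective over $X^n$; see \cite{Hei10} and \cite[\S3.1]{Zhu16}. By formal gluing, it only depends on the completion of $X_B$ along the union of the graphs. Two consequences follow. The fibre of $\Gr_{\gh,X}$ at a field-valued point $y\in X(F)$ is the affine Grassmannian of $\gh\otimes\widehat\oh_{X_F,y}$. Where the graphs fall into disjoint groups, $\Gr_{\gh,X^n}$ is the product of the Grassmannians of these groups of points.

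\begin{proof}[Proof of Theorem~\ref{thm:BD}]
Both conditions are insensitive to passing to $\bar k$, so we assume $k$ algebraically closed. Necessity follows by applying Theorem~\ref{thm:local} to the fibres at the points $(x,\dots,x)$. Assume that $\gh^0$ is parahoric everywhere. Then all closed fibres of $\Gr_{\gh,X^n}$ are ind-proper, for every $n$. We check the valuative criterion for $V=k\pot z$ and $F=k\rpot z$.

\emph{The case $n=1$.} Let $y\in X(V)$, put $\zh=\Gr_{\gh,X}\times_{X,y}\spec V$, and let $c\in\zh(F)$. If $y$ is constant, then $\zh$ is a base change of a closed fibre and $c$ extends. So assume that $y$ is dominant. By Lemma~\ref{lem:split}, it suffices to show that $c$ specialises into the closed fibre of $\zh$. The idea is to cancel $c$ by the inverse modification at a second point.

Let $\Lambda=k\pot{z_1,z_2}$ and $y_j=y(z_j)\in X(\Lambda)$. Let $\yh$ be the pullback of $\Gr_{\gh,X^2}$ along $(y_1,y_2)$. Lemma~\ref{lem:split} applies to $\yh$, and the unit section lies in $\yh^{\mathrm{pr}}$. Let $\Omega\subseteq\spec\Lambda$ be the open subset where $y_1\ne y_2$. It contains the prime $(z_1)$, which $y_1$ sends to a closed point of $X$ and $y_2$ to the generic point. The first factor of the product decomposition gives a morphism
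\[
\mathrm{pr}_1\colon\yh_\Omega\to\zh
\]
lying over $z\mapsto z_1$. We shall construct a point of $\yh^{\mathrm{pr}}$, over the generic point of $\Lambda$, which maps to $c$.

Let $\Lambda'$ be a complete discrete valuation ring with algebraically closed residue field dominating $\Lambda_{(z_1-z_2)}$. Let $\mf'$ be its maximal ideal and $F'$ its fraction field. The maps $F\to\Lambda'$ given by $z\mapsto z_1$ and $z\mapsto z_2$ agree modulo $\mf'$. Pulling back $c$ along them gives torsors $\eh_1,\eh_2$ on $X_{\Lambda'}$, with sections $\beta_j$ away from $\Gamma_{y_j}$. The pairs $(\eh_j,\beta_j)$ coincide modulo $\mf'$.

Let $D$ be the ring of the completion of $X_{\Lambda'}$ along $\Gamma_{y_1}\cup\Gamma_{y_2}$. The two graphs meet in the closed fibre, so $D$ is a complete local ring with algebraically closed residue field. Choose a section $\sigma_1$ of $\eh_1$ over $D$. By smoothness, its reduction modulo $\mf'$ lifts to a section $\sigma_2$ of $\eh_2$ over $D$. Write $\sigma_j=\beta_jg_j$ with $g_j\in\gh(\spec D\setminus\Gamma_{y_j})$. Then $g_1\equiv g_2$ modulo $\mf'$. By formal gluing, the element
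\[
g_1g_2^{-1}\in\gh\big(\spec D\setminus(\Gamma_{y_1}\cup\Gamma_{y_2})\big)
\]
defines a point $\xi\in\yh(\Lambda')$. Its closed point lies on the unit section, so $\xi$ factors through $\yh^{\mathrm{pr}}$. Over $F'$ the points $y_1$ and $y_2$ are distinct, so $g_2$ is integral on the formal disc at $y_1$. Hence $\mathrm{pr}_1(\xi_{F'})$ is the class of $g_1$, which is the base change of $c$.

The closure of $\xi_{F'}$ in $\yh^{\mathrm{pr}}$ is proper and dominant over $\Lambda$. It therefore contains a point $\zeta$ above $(z_1)$. This point lies in $\yh_\Omega$, and $\mathrm{pr}_1(\zeta)$ is a specialisation of $c$ in the closed fibre of $\zh$, as required.

\emph{The general case.} We use induction on $n$. Let $y_1,\dots,y_n\in X(V)$, and let $c$ be an $F$-point above them, with torsor $\eh$. If two of the $y_i$ coincide, we omit one. Otherwise they are distinct over $F$. By induction, the part of $c$ at $y_1,\dots,y_{n-1}$ extends to a torsor $\eh'$ on $X_V$, trivialised away from these $n-1$ graphs. The torsor $\eh$ is a modification of $\eh'_F$ along $y_n$.

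The completion of $X_V$ along $\Gamma_{y_n}$ has ring isomorphic to $V\pot t$, so $\eh'$ is trivial there. A trivialisation identifies the modifications of $\eh'$ along $y_n$ with $\Gr_{\gh,X}\times_{X,y_n}\spec V$. By the case $n=1$, the modification $\eh$ extends over $V$. The extension is trivialised away from the $n$ graphs, and extends $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Richarz}]
If (1) holds, then $\gh^0$ is parahoric over a dense open subset $U$ by Theorem~\ref{thm:global}, and Theorem~\ref{thm:BD} gives (2). Clearly (2) implies (3). The implication from (3) to (1) is that of \cite{Ri19}. It also follows from Theorem~\ref{thm:local}, which shows that the generic fibre of $\gh^0$ becomes quasi-reductive over an extension of $k(X)$.
\end{proof}

Since ind-projectivity can be checked after extending the ground field, both results hold over an arbitrary field $k$, provided that the conditions on $\gh^0$ are imposed over $X_{\bar k}$.

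\end{document}
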